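\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\newcommand{\B}{\mathbf{B}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dimH}{\dim_{\mathrm H}}

\title[Absolute continuity for divergence-free drifts]{Necessary and sufficient conditions for absolute continuity of harmonic measure for operators with divergence-free drifts}
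\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize absolute continuity of harmonic measure for two classes of operators
\[
L=-\Div(A\nabla)+\B\cdot\nabla,\qquad \Div\B=0.
\]
In a one-sided chord-arc domain, for symmetric $A$ and a form-bounded drift $\B=-A\nabla\Phi$ of any size, the nontangential behavior of $\Phi$ determines the Lebesgue decomposition of harmonic measure, and the Carleson condition on the drift is necessary as well as sufficient for the $A_\infty$ property to persist. In the upper half-space, every operator with $|A-I|+t|\B|$ small has the same harmonic measure at infinity as exactly one small perturbation $-\Delta-\nabla\Phi_L\cdot\nabla$ with $\Phi_L$ harmonic. The function $\Phi_L$ is a convergent power series in the coefficients, and $\omega_L\in A_\infty$ if and only if $\Phi_L$ has boundary values in $BMO$. Under a Carleson condition with exponent $4$, which is sharp, only the linear term of the series matters. We also compute the dimension drop to leading order.
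\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two parts. In the first, we determine when a divergence-free gradient drift preserves the absolute continuity of harmonic measure in a rough domain. In the second, we reduce every operator close to the Laplacian in the half-space to that case.

Let $n\ge3$, and let $\Omega\subset\R^n$ be a one-sided chord-arc domain whose complement is unbounded. Write $\delta(X)=\dist(X,\partial\Omega)$ and $\sigma=\mathcal H^{n-1}|_{\partial\Omega}$.

\begin{defn}
The operator $L=-\Div(A\nabla)+\B\cdot\nabla$ is \emph{admissible} if $A$ is real, bounded and uniformly elliptic, $\Div\B=0$, and $\B$ is form-bounded, that is,
\[
\int_\Omega|\B|^2\varphi^2\le C\int_\Omega|\nabla\varphi|^2\qquad\forall\,\varphi\in C_c^\infty(\Omega).
\]
\end{defn}

By Hardy's inequality \cite{Anc86}, the last condition holds whenever $\delta|\B|$ is bounded. In \cite{MP26}, Mayboroda and Pacati constructed the harmonic measure $\omega_L$ of an admissible operator and established its potential theory.

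The perturbation theorems for absolute continuity restrict the size of the perturbation. In \cite{FJK84} and \cite{FKP91}, the authors treated square-Dini and Carleson perturbations of $A$; see \cite{CHMT20} for one-sided chord-arc domains. In \cite{HL01}, \cite{KP01} and \cite{Hof26}, the authors treated drifts for which
\begin{equation}\label{eq:carl}
\sup_{x\in\partial\Omega,\ r>0}r^{1-n}\int_{B(x,r)\cap\Omega}|\B|^2\delta\,dX<\infty,
\end{equation}
with $|\B|$ replaced by its supremum over Whitney balls. The examples in \cite{CFK81}, \cite{MM80} and \cite{FKP91} show that size conditions of this kind cannot be relaxed. They are not necessary for a given operator, however. For instance, a horizontal divergence-free drift with $\delta|\B|$ bounded does not change the harmonic measure at infinity of the half-space.

In \cite{MP26}, the authors asked whether \eqref{eq:carl} can be dropped when $\Div\B=0$ and $\delta|\B|$ is small. They showed that it cannot: in $\R^3_+$, the operator $-\Delta-\nabla\Phi\cdot\nabla$ with
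\begin{equation}\label{eq:MP}
\Phi(x,t)=\epsilon\sum_{j\ge0}e^{-q^jt}\cos(q^jx_1)
\end{equation}
has $\dimH\omega<2$ when $q$ is large. This leaves open which divergence-free drifts destroy absolute continuity, and by how much the dimension drops.

The first part of the paper concerns the following class, which contains \eqref{eq:MP}.

\begin{defn}\label{def:pot}
Let $A$ be symmetric and $L_0=-\Div(A\nabla)$. A \emph{Bloch solution} is a function $\Phi$ with $L_0\Phi=0$ in $\Omega$ and $\sup_{X}\osc_{B(X,\delta(X)/2)}\Phi<\infty$. We call $\B=-A\nabla\Phi$ a \emph{potential drift} and set $L_\Phi=L_0+\B\cdot\nabla$. The harmonic measures of $L_0$ and $L_\Phi$ are denoted by $\omega_0$ and $\omega_\Phi$.
\end{defn}

Theorem~\ref{thm:leb} gives the Lebesgue decomposition of these two measures. They are equivalent where $\Phi$ is nontangentially bounded. The singular part of $\omega_\Phi$ is its restriction to the set where $\Phi\to+\infty$. The singular part of $\omega_0$ is its restriction to the set where $\Phi$ oscillates between $-\infty$ and $+\infty$. Theorem~\ref{thm:ainf} is the scale-invariant counterpart. When $\omega_0\in A_\infty(\sigma)$, it states that
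\[
\omega_\Phi\in A_\infty(\sigma)\iff \B=-A\nabla\Phi\text{ satisfies \eqref{eq:carl}}.
\]
Thus the theorems of \cite{HL01,KP01,Hof26} have a converse for each potential drift. Neither smallness of the drift nor regularity of $A$ is needed.

In the second part, $\Omega=\R^n_+$, with points $X=(x,t)$ and $Y=(y,s)$. The matrix need not be symmetric, and the drift need not be a gradient. Set
\begin{equation}\label{eq:data}
\begin{gathered}
\|L\|=\bigl\||A-I|+t|\B|\bigr\|_\infty,\qquad \av=(A^T-I)e_n+t\B,\\
\alpha(X)=\bigl\||A-I|+s|\B|\bigr\|_{L^\infty(B(X,t/2))}.
\end{gathered}
\end{equation}
In Theorem~\ref{thm:eff} we prove that, if $\|L\|$ is small, there is a unique harmonic function $\Phi_L$ with $t|\nabla\Phi_L|$ small such that $L$ and $-\Delta-\nabla\Phi_L\cdot\nabla$ have the same harmonic measure with pole at infinity. We call it the \emph{effective potential} of $L$. Consequently,
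\[
\omega_L\in A_\infty(\sigma)\iff t|\nabla\Phi_L|^2\,dX\text{ is a Carleson measure},
\]
and $\omega_L\perp\sigma$ if and only if $\Phi_L$ has finite nontangential limits almost nowhere.

These are conditions on the coefficients. Indeed, $\Phi_L=\Phi_1+\Phi_2+\cdots$, where $\Phi_m$ is a homogeneous polynomial of degree $m$ in $(A-I,\B)$, built from explicit integral operators. To describe $\Phi_1$, let $P_t$ be the Poisson kernel and $P(X,Y)=P_{t+s}(x-y)$. Then $\Phi_1=\Proj\av$, where the harmonic function $\Proj\av$ is defined modulo constants by
\begin{equation}\label{eq:proj}
\nabla\Proj\av(X)=-2\int_{\R^n_+}\nabla_X\bigl(\av(Y)\cdot\nabla_YP(X,Y)\bigr)\,dY.
\end{equation}
If $\alpha^{2m+2}dX/t$ is a Carleson measure, only the first $m$ terms matter (Theorem~\ref{thm:crit}). The case $m=0$ is the classical sufficient condition. The case $m=1$ gives a linear test, which needs no smallness if $A=I$ or $\B=0$ (Corollary~\ref{cor:lin}): when $\alpha^4dX/t$ is a Carleson measure,
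\[
\omega_L\in A_\infty(\sigma)\iff t|\nabla\Proj\av|^2\,dX\text{ is a Carleson measure}.
\]
The exponent $4$ cannot be increased.

The effective potential also governs the dimension. In Theorem~\ref{thm:dim} we show that the dimension drops whenever the potential oscillates at every scale and location. To leading order, the drop is one eighth of the asymptotic variance of $\Proj\av$, when that variance exists. For \eqref{eq:MP} we obtain a drop for every $q\ge2$ and $\epsilon\ne0$, and
\begin{equation}\label{eq:MPdim}
\dimH\omega=2-\frac{\epsilon^2}{16\log q}+o(\epsilon^2),\qquad\epsilon\to0.
\end{equation}

Several of our ideas have precedents. The first part starts from the classical Liouville substitution, which turns $L_\Phi$ into a Schr\"odinger operator. On path space, the link between Muckenhoupt conditions for a stochastic exponential and $BMO$ martingales is well known \cite{Kaz94}. Harmonic measure records only the exit point, and the issue is that for potential drifts this loses no information about absolute continuity. The results resemble the theory of planar conformal maps, with $\Phi$ in the role of $\log|f'|$; see \cite{McM69,Mak85,AZ91}, and \cite{McM08,AIPP15} for asymptotic variance. In the second part we describe a measure by the logarithm of an extension, as in the characterization of $A_\infty$ weights in \cite{FKP91}. Criteria that combine a size condition with a cancellation condition were found for differentiability at one point in \cite{GM03} and \cite{MMc11}. We are not aware of an earlier necessary and sufficient condition on the coefficients for absolute continuity that is valid in a full neighborhood of the Laplacian in dimension $n\ge3$.

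\begin{rmk}
The construction of $\Phi_L$ is perturbative. We do not know whether an effective potential exists, or is unique, when $\|L\|$ is large.
\end{rmk}

\section{Outline of the paper}

Section~\ref{sec:prel} fixes notation and lists the results of \cite{MP26} that we use.

In Section~\ref{sec:leb}, we compare the Green's functions of $L_\Phi$ and $L_0$ and deduce the Lebesgue decomposition. In Section~\ref{sec:ainf}, we characterize the $A_\infty$ property for potential drifts.

In Section~\ref{sec:eff}, we construct the effective potential and estimate the remainders of its series. The criteria for general operators follow in Section~\ref{sec:crit}.

Section~\ref{sec:dim} contains the results on dimension.

\section{Notation and preliminaries}\label{sec:prel}

A one-sided chord-arc domain has interior corkscrew points, interior Harnack chains, and an $(n-1)$-Ahlfors regular boundary. We adopt these conventions.
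\begin{itemize}
\item A surface ball is $\Delta=\Delta(x,r)=B(x,r)\cap\partial\Omega$, with $x\in\partial\Omega$ and $r\le2\diam\Omega$. A corkscrew point for it is denoted by $X_\Delta$.
\item For $Y\in\Omega$, we put $\Delta_Y=B(Y,10\delta(Y))\cap\partial\Omega$.
\item The cone at $x$ is $\Gamma(x)=\{Y\in\Omega:|Y-x|<\kappa\delta(Y)\}$, where $\kappa\ge10$ is so large that $\Gamma(x)$ contains the corkscrew points for $x$.
\item A Carleson measure gives mass at most $Cr^{n-1}$ to each $B(x,r)\cap\Omega$.
\item We write $|\xi|_A^2=A\xi\cdot\xi\ge\lambda|\xi|^2$.
\item $Y^{1,2}$ consists of the $u\in L^{2n/(n-2)}(\Omega)$ with $\nabla u\in L^2$. Its subspace $Y_0^{1,2}$ of functions with zero trace is the closure of $C_c^\infty(\Omega)$.
\item $\dimH\omega$ is the least Hausdorff dimension of a set of full measure.
\end{itemize}

\begin{lem}[{\cite[Sections 4--8]{MP26}}]\label{lem:MP}
Let $L$ be admissible. Then so is $L^*=-\Div(A^T\nabla)-\B\cdot\nabla$, and the following hold for some $c,\theta>0$ and $C,C_0>1$.
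\begin{enumerate}
\item[(i)] The form of $L$ is bounded and coercive on $Y_0^{1,2}$. Solutions satisfy the Caccioppoli, Harnack and H\"older estimates. Nonnegative solutions that vanish on a surface ball satisfy the boundary H\"older estimate, the Carleson estimate and the comparison principle.
\item[(ii)] Each $\omega^X$ is a probability measure. For $\varphi\in C_c(\partial\Omega)$, the function $\int\varphi\,d\omega^X$ is a solution with continuous boundary values $\varphi$. It belongs to $Y^{1,2}$ if $\varphi$ is Lipschitz. Moreover,
\[
\omega^X(\Delta_X)\ge c,\qquad \omega^X(\partial\Omega\setminus\Delta(x,r))\le C(|X-x|/r)^\theta.
\]
\item[(iii)] The Green's function satisfies $0\le G(X,Y)\le C|X-Y|^{2-n}$. Off the diagonal it is a solution for $L$ in $X$ and for $L^*$ in $Y$, with zero boundary values. It is the kernel of $L^{-1}$ on bounded functions of compact support, and for $\varphi\in C_c^\infty(\R^n)$,
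\[
\int\varphi\,d\omega^X-\varphi(X)=-\int_\Omega(A^T\nabla_YG+G\B)\cdot\nabla\varphi\,dY.
\]
\item[(iv)] We have $\delta(Y)^{n-2}G(X,Y)\le C\omega^X(\Delta_Y)$ if $|X-Y|\ge\delta(Y)/4$. The two sides are comparable if $|X-Y|\ge C_0\delta(Y)$.
\item[(v)] If $\Delta=\Delta(x,r)$ and $|X-x|\ge C_0r$, then $\omega^X(\Delta(x,2r))\le C\omega^X(\Delta)$, and $\omega^X(E)/\omega^X(\Delta)\approx\omega^{X_\Delta}(E)$ for $E\subset\Delta$.
\end{enumerate}
\end{lem}

By (iii) and (iv), $\omega^X(E)\to0$ as $|X|\to\infty$ for compact $E$. Null sets do not depend on the pole, which we often omit.

\begin{defn}
Put $\sigma_\Delta=\sigma/\sigma(\Delta)$ and, for a harmonic measure, $\omega_\Delta=\omega^{X_\Delta}$. For two such families, $\nu\in A_\infty(\nu')$ means that $\nu_\Delta(E)\le C\nu'_\Delta(E)^\theta$ for some $C,\theta>0$, all $\Delta$, and all Borel $E\subset\Delta$.
\end{defn}

Because of Lemma~\ref{lem:MP}(v), the theory of $A_\infty$ for doubling measures applies \cite{ST89}. Thus $A_\infty$ is an equivalence relation, and it holds as soon as $\nu_\Delta(E)\to0$ uniformly as $\nu'_\Delta(E)\to0$.

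In the half-space we send the pole to infinity, as in \cite{KT99}.

\begin{lem}\label{lem:infty}
Let $L$ be admissible in $\R^n_+$, with $t|\B|$ bounded. Up to a constant factor, there is a unique $U>0$ with $L^*U=0$ that lies in $W^{1,2}$ on bounded sets and vanishes on the boundary. There is a doubling measure $\omega_L^\infty$ such that
\begin{equation}\label{eq:flux}
\int\varphi\,d\omega_L^\infty=-\int_{\R^n_+}(A^T\nabla U+U\B)\cdot\nabla\varphi,\qquad\varphi\in C_c^\infty(\R^n),
\end{equation}
and $\omega_L^\infty(E)/\omega_L^\infty(\Delta)\approx\omega_L^{X_\Delta}(E)$ for $E\subset\Delta$.
\end{lem}

\begin{proof}
Divide $G(ke_n,\cdot)$ and $\omega^{ke_n}$ by $G(ke_n,e_n)$. By Lemma~\ref{lem:MP}(i) and (iv), along a subsequence $k\to\infty$ the functions converge uniformly and weakly in $W^{1,2}$ on bounded sets, where they are $O(t^\theta)$, and the measures converge weakly. Then (iii) and (v) pass to the limit.

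If $U_1$ is another such solution, the comparison principle on large balls shows that $U_1\approx U$. Let $c=\inf U_1/U$. The nonnegative solution $U_1-cU$ is not comparable to $U$, so it vanishes.
\end{proof}

\section{Harmonic measure for potential drifts}\label{sec:leb}

In this section and the next, $\Phi$ is a Bloch solution, and constants may depend on its oscillation bound. We denote by $\Phi_-(x)$ and $\Phi_+(x)$ the lower and upper limits of $\Phi(Y)$ as $Y\to x$ in $\Gamma(x)$.

\begin{thm}\label{thm:leb}
Let $\Omega$ be a one-sided chord-arc domain with unbounded complement, let $A$ be symmetric, and let $\Phi$ be a Bloch solution. Set
\begin{gather*}
\mathcal F=\{-\infty<\Phi_-\le\Phi_+<\infty\},\qquad \mathcal I=\{\Phi_-=+\infty\},\\
\mathcal O=\{\Phi_-=-\infty,\ \Phi_+=+\infty\}.
\end{gather*}
Then $\omega_\Phi$ and $\omega_0$ are mutually absolutely continuous on $\mathcal F$, the measure $\omega_\Phi$ is carried by $\mathcal F\cup\mathcal I$, and $\omega_0$ is carried by $\mathcal F\cup\mathcal O$.
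\end{thm}

We begin by comparing the Green's functions $G_\Phi$ and $G_0$.

\begin{lem}\label{lem:green}
The operator $L_\Phi$ is admissible, and
\begin{equation}\label{eq:green}
G_\Phi(X,Y)\le e^{(\Phi(Y)-\Phi(X))/2}\,G_0(X,Y),\qquad X\ne Y.
\end{equation}
In particular,
\begin{equation}\label{eq:key}
\frac{\omega_\Phi^X(\Delta_Y)}{\omega_0^X(\Delta_Y)}\le Ce^{(\Phi(Y)-\Phi(X))/2}\qquad\text{if }|X-Y|\ge C_0\delta(Y).
\end{equation}
\end{lem}

\begin{proof}
The drift is divergence-free because $L_0\Phi=0$. If $\varphi$ is supported in $B(X,\delta(X)/2)$, testing with $(\Phi-\Phi(X))\varphi^2$ gives $\int|\nabla\Phi|^2\varphi^2\le C\int|\nabla\varphi|^2$. A Whitney partition of unity and Hardy's inequality extend this to $C_c^\infty(\Omega)$. So $L_\Phi$ is admissible.

Let $F\ge0$ be bounded with compact support, let $D\Subset\Omega$ be open, and let $u\in W_0^{1,2}(D)$ solve $L_\Phi u=F$. Testing with $u_-$ shows that $u\ge0$. By form-boundedness, $v=e^{\Phi/2}u\in W_0^{1,2}(D)$. For $\varphi\in C_c^\infty(D)$, the test function $e^{\Phi/2}\varphi$ and the symmetry of $A$ give
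\begin{align*}
\int e^{\Phi/2}F\varphi&=\int A\bigl(\nabla v-\tfrac12v\nabla\Phi\bigr)\cdot\bigl(\nabla\varphi-\tfrac12\varphi\nabla\Phi\bigr)\\
&=\int A\nabla v\cdot\nabla\varphi+\frac14\int|\nabla\Phi|_A^2\,v\varphi,
\end{align*}
since $\int A\nabla\Phi\cdot\nabla(v\varphi)=0$. Hence $L_0v\le e^{\Phi/2}F$ in $D$, and the maximum principle yields $v\le L_0^{-1}(e^{\Phi/2}F)$, with the inverse taken in $\Omega$.

As $D\uparrow\Omega$, the functions $u$ are Galerkin approximations for a bounded coercive form, so they converge to $L_\Phi^{-1}F$ in $Y_0^{1,2}$. Thus $e^{\Phi/2}L_\Phi^{-1}F\le L_0^{-1}(e^{\Phi/2}F)$. As $F$ is arbitrary, \eqref{eq:green} follows, and Lemma~\ref{lem:MP}(iv) gives \eqref{eq:key}.
\end{proof}

For the opposite direction we use a differential inequality. If $L_1$ and $L_2$ are admissible with the same matrix, and $L_2v=0$ with $v>0$, then weakly
\begin{equation}\label{eq:log}
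L_1\log v=|\nabla\log v|_A^2+(\B_1-\B_2)\cdot\nabla\log v.
\end{equation}
For $L_1=L_0$ and $L_2=L_\Phi$, the right-hand side is at least $-|\nabla\Phi|_A^2/4$.

\begin{lem}\label{lem:ac}
We have $\omega_0\ll\omega_\Phi$ on $\{\Phi_->-\infty\}\cup\{\Phi_+<\infty\}$.
\end{lem}

\begin{proof}
Suppose not. By inner regularity there are a compact set $E$ with $\omega_\Phi(E)=0<\omega_0(E)$, a number $N$, and $\Psi\in\{\Phi,-\Phi\}$ such that $\Psi\ge-N$ on $\Gamma(x)\cap B(x,1/N)$ for all $x\in E$.

The solution $u(X)=\omega_0^X(E)$ vanishes continuously on $\partial\Omega\setminus E$ and at infinity. By the maximum principle, $u(X)\le(\sup u)\int\varphi\,d\omega_0^X$ whenever $\one_E\le\varphi\in C_c(\partial\Omega)$. Thus $u\le(\sup u)u$, and $\sup u=1$. With $c\in(0,1)$ as in Lemma~\ref{lem:MP}(ii), the open set $O=\{u>1-c\}$ is therefore nonempty and bounded. If $Y\in O$, then $\Delta_Y$ meets $E$, so $Y\in\Gamma(x)$ for some $x\in E$. It follows that $\Psi$ is bounded below on $O$. After adding a constant, $\Psi\ge0$ there.

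Fix $X\in O$. Choose $\one_E\le\varphi_j\in C_c(\partial\Omega)$ with $\int\varphi_j\,d\omega_\Phi^X\le e^{-j}$, and put $v_j(Y)=1+e^j\int\varphi_j\,d\omega_\Phi^Y$. For $b>\Psi(X)$ consider
\[
z=\frac1j\Bigl(\log v_j+\frac{b^2-\Psi^2}8\Bigr)+\frac\Psi b+1-c-u\qquad\text{in }O\cap\{\Psi<b\}.
\]
Since $L_0\Psi^2=-2|\nabla\Phi|_A^2$, \eqref{eq:log} shows that $L_0z\ge0$. At a boundary point of this set, either $u=1-c$, or $\Psi=b$, or the point lies in $E$, where $\log v_j\ge j$. In each case $\liminf z\ge0$. Hence $z(X)\ge0$. Since $v_j(X)\le2$, letting $j\to\infty$ and then $b\to\infty$ gives $u(X)\le1-c$. This contradicts $X\in O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leb}]
Fix a pole. By \eqref{eq:key} and doubling,
\[
\liminf_{r\to0}\frac{\omega_\Phi(\Delta(x,r))}{\omega_0(\Delta(x,r))}\le Ce^{\Phi_-(x)/2},\qquad x\in\partial\Omega.
\]
By differentiation of measures \cite[Lemma 2.13]{Mat95}, $\omega_\Phi(E)\le Ce^{b/2}\omega_0(E)$ for every Borel set $E\subset\{\Phi_-\le b\}$. Therefore
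\begin{equation}\label{eq:two}
\omega_\Phi\ll\omega_0\text{ on }\{\Phi_-<\infty\},\qquad\omega_\Phi(\{\Phi_-=-\infty\})=0.
\end{equation}
With Lemma~\ref{lem:ac}, this gives the equivalence on $\mathcal F$, and shows that the set $\{\Phi_-=-\infty,\ \Phi_+<\infty\}$ is null for both measures. The same statement for $-\Phi$ shows that $\{\Phi_->-\infty,\ \Phi_+=\infty\}$, which contains $\mathcal I$, is $\omega_0$-null. Its part outside $\mathcal I$ is $\omega_\Phi$-null by \eqref{eq:two}. Finally, $\omega_\Phi(\mathcal O)=0$, again by \eqref{eq:two}.
\end{proof}

\section{The $A_\infty$ property and the Carleson condition}\label{sec:ainf}

\begin{thm}\label{thm:ainf}
Under the assumptions of Theorem~\ref{thm:leb}, $\omega_\Phi\in A_\infty(\omega_0)$ if and only if
\begin{equation}\label{eq:garsia}
\sup_{X\in\Omega}\int_\Omega G_0(X,Y)|\nabla\Phi(Y)|_A^2\,dY<\infty.
\end{equation}
If $\omega_0\in A_\infty(\sigma)$, then $\omega_\Phi\in A_\infty(\sigma)$ if and only if $|\nabla\Phi|^2\delta\,dX$ is a Carleson measure.
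\end{thm}

The first two lemmas apply to all admissible operators. Together they give the sufficiency of the Carleson condition, which for locally bounded drifts is due to \cite{HL01,KP01,Hof26}.

\begin{lem}\label{lem:suff}
Let $L_1,L_2$ be admissible with the same matrix, and set $F=|\B_1-\B_2|^2$. If $\int G_1(X,Y)F(Y)\,dY\le K$ for all $X$, then $\omega_1\in A_\infty(\omega_2)$.
\end{lem}

\begin{proof}
Let $\varphi\ge0$ be Lipschitz with compact support on $\partial\Omega$, and put
\[
z(X)=\int\log(1+\varphi)\,d\omega_1^X-\log\Bigl(1+\int\varphi\,d\omega_2^X\Bigr).
\]
Then $z\in Y_0^{1,2}$, and $L_1z\le F/(4\lambda)$ by \eqref{eq:log}. Let $g\ge0$ be bounded with compact support, and let $\psi=(L_1^*)^{-1}g\ge0$. Approximating $\psi$ from below by compactly supported functions, we obtain
\[
\int zg\le\frac1{4\lambda}\int F\psi\le\frac K{4\lambda}\int g.
\]
Thus $z\le K/(4\lambda)$. For compact $E$, let $\varphi$ decrease to $\eta^{-1}\one_E$. If $\omega_2^X(E)\le\eta$, we find that $\omega_1^X(E)\log(1+1/\eta)\le\log2+K/(4\lambda)$.
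\end{proof}

\begin{lem}\label{lem:transfer}
Let $L$ be admissible with $\omega_L\in A_\infty(\sigma)$. Suppose that $F\ge0$ and that, for some $\theta>0$,
\begin{equation}\label{eq:morrey}
\int_{B(X,r)}F\le Cr^{n-2}(r/\delta(X))^\theta,\qquad r\le\delta(X)/2.
\end{equation}
Then $F\delta\,dX$ is a Carleson measure if and only if $\int G(X,Y)F(Y)\,dY$ is bounded.
\end{lem}

\begin{proof}
For $\nu\in\{\sigma,\omega_L\}$, consider the condition
\begin{equation}\label{eq:pack}
\sup_{\Delta=\Delta(x,r)}\int_{B(x,r)\cap\Omega}F(Y)\,\delta(Y)^{2-n}\,\nu_\Delta(\Delta_Y)\,dY<\infty.
\end{equation}
For $\nu=\sigma$ it is the Carleson condition. Group the Whitney cubes of $\Omega$ according to dyadic cubes $Q$ of $\partial\Omega$. By Lemma~\ref{lem:MP}(v), \eqref{eq:pack} becomes a packing condition $\sum_{Q'\subset Q}a_{Q'}\nu(Q')\le C\nu(Q)$, with the same numbers $a_Q\ge0$ for both measures. Packing conditions are invariant under $A_\infty$, by Chebyshev's inequality and a stopping time; see \cite[Section 3]{CHMT20}. So the two versions of \eqref{eq:pack} are equivalent.

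By \eqref{eq:morrey} and Lemma~\ref{lem:MP}(iii), for each $c>0$ the points with $\delta(Y)\ge cr$ contribute a bounded amount to \eqref{eq:pack} and to $\int_{B(x,r)\cap\Omega}G(X_\Delta,\cdot)F$. At the other points Lemma~\ref{lem:MP}(iv) applies. Thus \eqref{eq:pack} for $\omega_L$ says that these localized potentials are bounded.

It remains to bound the tails, assuming \eqref{eq:pack}. Let $x\in\partial\Omega$ be nearest to $X$, and let $\Delta_j=\Delta(x,2^j\delta(X))$. If $2^{j-1}\delta(X)\le|Y-x|<2^j\delta(X)$ and $j\ge2$, the boundary H\"older and Carleson estimates in $X$, Lemma~\ref{lem:MP}(iv) and Harnack's inequality give
\[
G(X,Y)\le C2^{-j\theta}\delta(Y)^{2-n}\omega_L^{X_{\Delta_j}}(\Delta_Y).
\]
Summing in $j$ finishes the proof.
\end{proof}

For the necessity, we first turn \eqref{eq:key} into a harmonic majorant.

\begin{lem}\label{lem:majorant}
Suppose that $\omega_\Phi\in A_\infty(\omega_0)$. There is $K<\infty$ such that, for each $X\in\Omega$, some solution of $L_0u=0$ in $\Omega$ satisfies $u\ge|\Phi-\Phi(X)|$ and $u(X)\le K$.
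\end{lem}

\begin{proof}
Let $k=d\omega_\Phi^X/d\omega_0^X$ and $E=\{k<\eta\}$, so that $\omega_\Phi^X(E)\le\eta$. Let $\Delta$ be centered at a boundary point nearest to $X$, with radius $\min(R\delta(X),2\diam\Omega)$, where $R\ge2$. Moving the pole between $X$ and $X_\Delta$ costs a factor $CR^N$, for some fixed $N$. Therefore
\[
\omega_0^X(E)\le\omega_0^X(\partial\Omega\setminus\Delta)+\omega_0^X(E\cap\Delta)\le CR^{-\theta}+CR^N(R^N\eta)^\theta.
\]
Choosing $R$ to be a small negative power of $\eta$, we get $\int\log^+(1/k)\,d\omega_0^X\le C$. Together with Lemma~\ref{lem:MP}(ii), this shows that
\[
v(Y)=\int\Bigl[\log^+\frac1{k(y)}+\log\Bigl(2+\frac{|y-X|}{\delta(X)}\Bigr)\Bigr]d\omega_0^Y(y)
\]
satisfies $v(X)\le C$. In particular $v$ is an $L_0$-solution, and $v\ge\log2$.

We claim that $\Phi-\Phi(X)\ge-C_1v$. If $|X-Y|\ge C_0\delta(Y)$, with $C_0$ large, then \eqref{eq:key}, Jensen's inequality and the change of pole formula give
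\[
\Phi(Y)-\Phi(X)\ge-C-2\fint_{\Delta_Y}\log^+(1/k)\,d\omega_0^X\ge-Cv(Y).
\]
Otherwise, a Harnack chain gives $|\Phi(Y)-\Phi(X)|\le C\log(2+\delta(Y)/\delta(X))$. This is at most $Cv(Y)$, because $\omega_0^Y(\partial\Omega\setminus B(X,c\delta(Y)))\ge c$ by Ahlfors regularity, Lemma~\ref{lem:MP}(ii) and Harnack's inequality. The claim follows, and we take $u=\Phi-\Phi(X)+2C_1v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ainf}]
By Lemma~\ref{lem:suff}, \eqref{eq:garsia} implies that $\omega_\Phi\in A_\infty(\omega_0)$.

Conversely, assume the $A_\infty$ property. Let $D\Subset\Omega$ be smooth, and let $\gamma\in W_0^{1,2}(D)\cap C(\overline D)$ be such that $\gamma+\Phi^2$ is an $L_0$-solution. Then $L_0\gamma=2|\nabla\Phi|_A^2$ and $\gamma\ge0$. Let $X\in D$ be a maximum point of $\gamma$, and let $u$ be given by Lemma~\ref{lem:majorant}. On the boundary of $D\cap\{u<2K\}$, either $\gamma=0$ or $u=2K$. So on that boundary
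\[
\gamma+(\Phi-\Phi(X))^2\le4K^2+\frac{\gamma(X)}{2K}\,u.
\]
Both sides are solutions, so the inequality holds at $X$. This gives $\gamma\le\gamma(X)\le8K^2$.

For $g\ge0$ bounded with compact support, let $\psi\in W^{1,2}_0(D)$ solve $L_0\psi=g$. Then $2\int|\nabla\Phi|_A^2\psi=\int\gamma g\le8K^2\int g$. Letting $D\uparrow\Omega$, we find that the integral in \eqref{eq:garsia} is at most $4K^2$ for almost every $X$, and hence for every $X$ by Fatou's lemma.

The last assertion follows from Lemma~\ref{lem:transfer}, since $F=|\nabla\Phi|_A^2$ satisfies \eqref{eq:morrey} by the Caccioppoli and H\"older estimates.
\end{proof}

\section{The effective potential in the upper half-space}\label{sec:eff}

From now on $\Omega=\R^n_+$, we use the notation \eqref{eq:data}, and $\omega_\Phi$ refers to $-\Delta-\nabla\Phi\cdot\nabla$. For $X=(x,t)$ and $Y=(y,s)$, put $\rho=\rho(X,Y)=|(x-y,t+s)|$ and
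\[
K_\gamma(X,Y)=\frac{t^\gamma s^{\gamma-1}}{\rho^{\,n-1+2\gamma}},\qquad\K_\gamma\beta(X)=\int_{\R^n_+}K_\gamma(X,Y)\beta(Y)\,dY.
\]
The kernel decreases with $\gamma>0$, and $\K_\gamma1$ is a finite constant. We abbreviate $\K=\K_{1/2}$.

\begin{thm}\label{thm:eff}
There are $\epsilon_0,\epsilon_1,C>0$, depending only on $n$, with $C\epsilon_0<1$, such that the following hold whenever $\Div\B=0$ and $\|L\|<\epsilon_0$.
\begin{enumerate}
\item[(i)] Modulo constants, there is exactly one harmonic function $\Phi_L$ such that $\sup t|\nabla\Phi_L|<\epsilon_1$ and $\omega_L^\infty$ is a constant multiple of $\omega_{\Phi_L}^\infty$.
\item[(ii)] We have $\Phi_L=\sum_{m\ge1}\Phi_m$, where $\Phi_m$ is harmonic, is a homogeneous polynomial of degree $m$ in $(A-I,\B)$, and satisfies $t|\nabla\Phi_m|\le(C\|L\|)^m$. Moreover, $\Phi_1=\Proj\av$.
\item[(iii)] For every $m\ge0$,
\[
t\,\bigl|\nabla(\Phi_L-\Phi_1-\dots-\Phi_m)\bigr|\le C_m\,\K(\alpha^{m+1}).
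\]
\end{enumerate}
\end{thm}

Let $h$ be the Poisson integral of $\omega_L^\infty$. We will show that $\log h$ is an analytic function of the coefficients, and then apply the inverse function theorem. To obtain (iii), we carry a family of weights through the argument.

\begin{defn}
A \emph{weight} is a function $w=\K\beta$, where $\beta$ is bounded and $\inf\beta>0$.
\end{defn}

Positive constants are weights. Every weight is bounded above and below, and $t|\nabla w|\le Cw$. No constant below depends on $w$.

\begin{lem}\label{lem:weights}
Let $w$ be a weight, and set
\[
\Lambda_w(X,Y)=\int_t^{2\rho}w(x,\tau)\frac{d\tau}\tau+\int_s^{2\rho}w(y,\tau)\frac{d\tau}\tau.
\]
Then
\begin{equation}\label{eq:weights}
\K_{3/4}w(X)+\int K_{3/4}(X,Y)\Lambda_w(X,Y)\,dY\le Cw(X).
\end{equation}
Also, if $\beta^2dX/t$ is a Carleson measure, then so is $(\K\beta)^2dX/t$.
\end{lem}

\begin{proof}
For the first term it suffices to show that, with $R=\rho(X,Z)$,
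\[
\int\frac{t^{3/4}s^{1/4}}{\rho(X,Y)^{n+1/2}\rho(Y,Z)^n}\,dY\le C\frac{t^{1/2}}{R^n}.
\]
Where $\rho(Y,Z)\ge R/2$, this follows from $s\le\rho(X,Y)$ and $t\le\rho(X,Y)$. Elsewhere $\rho(X,Y)\ge R/2$, and $s\le\rho(Y,Z)$ gives the bound $Ct^{3/4}R^{-n-1/4}$. This suffices because $t\le R$.

For the second term we use Fubini's theorem. Since $\int_{\rho\ge\tau/2}K_{3/4}\,dY\le C(t/\tau)^{3/4}$, the first integral in $\Lambda_w$ contributes at most
\[
C\int_t^\infty(t/\tau)^{3/4}w(x,\tau)\frac{d\tau}\tau\le C\int_{|y-x|<s}K_{3/4}(X,Y)w(Y)\,dY.
\]
In the second integral, $s<\tau<2\rho$ implies that $\rho(X,(y,\tau))\le3\rho$. Integrating $\tau^{-1}K_{3/4}(X,(y,s))$ over such $s$ gives at most $CK_{3/4}(X,(y,\tau))$. Both contributions are thus at most $C\K_{3/4}w(X)$.

Finally, $(\K\beta)^2\le C\K(\beta^2)$. For a ball $B$ centered on the boundary, $\int_BK_{1/2}(X,Y)\,dX/t$ is bounded, and it is $O(2^{-j(n-1/2)})$ for $Y\notin2^jB$. The last assertion follows by summing over annuli.
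\end{proof}

We work in the following complex Banach spaces. Write $[F]_p(X)=(\fint_{B(X,t/4)}|F|^p)^{1/p}$, and fix $p=2n+6$.
\begin{itemize}
\item $\mathcal D$ consists of the pairs $d=(M,\B)$ of a matrix and a vector field, with $|d|=|M|+t|\B|$ and $\|d\|_w=\||d|/w\|_\infty$. No condition is imposed on $\Div\B$. The operator $L$ corresponds to $M=A^T-I$, and in general $\av=Me_n+t\B$.
\item $\mathcal V$ consists of vector fields, with $\|V\|_w=\sup t[V]_p/w$.
\item $\mathcal Y$ consists of functions, with $\|F\|_w=\sup t^2[F]_{p/2}/w$.
\item $\mathcal X$ consists of functions modulo constants with gradient in $\mathcal V$, and $\|f\|_w=\|\nabla f\|_w$. On its subspace $\mathcal H$ of harmonic functions, this is comparable to $\sup t|\nabla f|/w$.
\end{itemize}
The norm of each space is $\|\cdot\|=\|\cdot\|_1$. The weighted norms are equivalent to it, though not uniformly in $w$. By H\"older's inequality, $\|V\cdot V'\|_w\le\|V\|_w\|V'\|$. Morrey's inequality, applied along the path from $X$ to $(x,2\rho)$, then to $(y,2\rho)$, then to $Y$, gives
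\begin{equation}\label{eq:chain}
|f(X)-f(Y)|\le C\|f\|_w\Lambda_w(X,Y).
\end{equation}
In particular,
\begin{equation}\label{eq:growth}
e^{|f(X)-f(Y)|}\le\bigl(4\rho^2/ts\bigr)^{1/4}\qquad\text{if }\|f\|\text{ is small}.
\end{equation}

\begin{defn}
A map $\Psi$ from a ball about $0$ in one of these spaces to another one is \emph{local} if it is analytic, $\Psi(0)=0$, and $\|\Psi(a)-\Psi(b)\|_w\le C\|a-b\|_w$ for all weights $w$.
\end{defn}

We need two linear solution operators.

\begin{lem}\label{lem:linear}
There are linear maps $S:\mathcal V\times\mathcal Y\to\mathcal X$ and $T:\mathcal Y\to\mathcal X$, bounded uniformly in all the weighted norms and preserving real functions, such that
\[
\Div\bigl(t^2(\nabla S(V,F)+V)\bigr)=t^2F,\qquad\Delta TF=F.
\]
\end{lem}

\begin{proof}
Let $N_k$ be the fundamental solution of $\Delta$ in $\R^k$. Write $t=|z|$ with $z\in\R^3$, and regard $F$ and $V=(V',V_nz/|z|)$ as defined on $\R^{n+2}$. The first equation becomes $\Delta f=F-\Div V$ there. For data with compact support in $\R^n_+$, set
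\[
\nabla S(V,F)=\nabla N_{n+2}*F-\nabla^2N_{n+2}*V,
\]
which respects rotations in $z$. Define $\nabla TF$ by integrating $F(Y)$ against the $X$-gradient of
\[
N_n(X-Y)-3N_n(X-(y,-s))+2N_n(X-(y,-2s)).
\]

We estimate both gradients on $B(X,t/4)$, for data of weighted norm at most $1$. The part of the data in $B(X,t/2)$ contributes at most $Cw(X)/t$ to the $L^p$ average. This follows from the Calder\'on--Zygmund theorem for $V$, and from H\"older's inequality for $F$, since $p/2>n+2$.

For $Y\notin B(X,t/2)$, all the distances involved are at least $c\rho$. The contribution to $\nabla S$ is therefore at most
\[
C\int\bigl(\rho^{-n-1}|F|+\rho^{-n-2}|V|\bigr)s^2\,dY\le\frac Ct\K_1w(X)\le\frac Ctw(X).
\]
The kernel of $\nabla T$ is also $O(s^2\rho^{-n-1})$ there. This is clear if $s\ge c\rho$. Otherwise it follows from Taylor's formula, because $1-3+2=0$ and $s+3s-4s=0$.

For general data we truncate to compact sets. The same estimates show that the gradients converge in $L^p_{\mathrm{loc}}$.
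\end{proof}

Next we construct the function $U$ of Lemma~\ref{lem:infty}, in the form $te^f$.

\begin{lem}\label{lem:f}
There are local maps $d\mapsto f\in\mathcal X$ and $d\mapsto W\in\mathcal V$ such that $U=te^f$ satisfies
\[
J:=(I+M)\nabla U+U\B=e^f(e_n+tW),\qquad\Div J=0.
\]
\end{lem}

\begin{proof}
For any $f$, put $V=\av/t+M\nabla f$ and $W=\nabla f+V$. Then $J=e^f(e_n+tW)$, and
\[
te^{-f}\Div J=\Div(t^2W)-tV_n+t^2W\cdot\nabla f.
\]
So it suffices to solve
\[
f=S\bigl(V,\ V_n/t-W\cdot\nabla f\bigr).
\]
The right-hand side is a continuous polynomial in $(d,f)$. At the origin it vanishes, as does its derivative in $f$. The implicit function theorem gives an analytic solution with $\|f\|\le C\|d\|$. If $\|d\|,\|\tilde d\|\le\epsilon$, subtracting the two equations yields
\[
\|f-\tilde f\|_w\le C\|d-\tilde d\|_w+C\epsilon\|f-\tilde f\|_w.
\]
The last term is finite, and can be absorbed for small $\epsilon$. Hence $f$ is local, and so is $W$.
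\end{proof}

Let $\Pi(X,Y)=c_nt\rho^{-n}$, with $c_n$ chosen so that $\Pi(X,(y,0))=P_t(x-y)$, and define
\begin{equation}\label{eq:h}
h(X)=-\int J(Y)\cdot\nabla_Y\Pi(X,Y)\,dY.
\end{equation}
We have $t^k|\nabla_X^k\nabla_Y\Pi|\le C_kK_1$, and $K_1(\rho^2/ts)^{1/4}=K_{3/4}$. By \eqref{eq:growth}, the integral and its derivatives in $X$ converge absolutely for small $d$.

\begin{lem}\label{lem:h}
For small $d$, the function $h$ is harmonic and has no zeros, and $d\mapsto\ell=\log h\in\mathcal X$ is local. If $d$ corresponds to an admissible operator $L$, then $h$ is a multiple of the Poisson integral of $\omega_L^\infty$.
\end{lem}

\begin{proof}
The function $\Delta_X\Pi(X,\cdot)$ vanishes on the boundary, and $\Div J=0$. Hence $\Delta h=0$; the errors from cutting off near $s=0$ and near infinity tend to zero by \eqref{eq:growth}. For admissible $L$, \eqref{eq:growth} shows that $te^f$ has all the properties of $U$ in Lemma~\ref{lem:infty}. The last assertion is then \eqref{eq:flux}, applied to cutoffs of $\Pi(X,\cdot)$.

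Let $g=e^{-f}(h,t\nabla h)$. Then
\[
g(X)=-\int e^{f(Y)-f(X)}\,(e_n+sW(Y))\cdot\nabla_Y(\Pi,t\nabla_X\Pi)\,dY.
\]
Expanding the exponential, we see that $g\in L^\infty$ is analytic in $d$. At $d=0$ we have $h=1$, so $g=(1,0)$. For two data $d,\tilde d$, \eqref{eq:chain} and \eqref{eq:growth} give
\[
|g-\tilde g|(X)\le C\int K_{3/4}(X,Y)\Bigl((1+s|W|)\|f-\tilde f\|_w\Lambda_w(X,Y)+s|W-\tilde W|\Bigr)dY.
\]
The functions $K_{3/4}(X,\cdot)$ and $\Lambda_w(X,\cdot)$ vary by bounded factors on the balls $B(Y,s/4)$. So $|W|$ and $|W-\tilde W|$ may be replaced by their averages on these balls, and \eqref{eq:weights} yields
\[
|g-\tilde g|\le C\|d-\tilde d\|_w\,w.
\]
In particular, $|e^{-f}h-1|\le1/2$ for small $d$. Thus $\ell=f+\log(e^{-f}h)$ is well defined. It is local because $t\nabla\ell$ is the quotient of the two components of $g$.
\end{proof}

Since $h$ is harmonic, $\Delta\ell=-\nabla\ell\cdot\nabla\ell$. Therefore
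\[
\Theta(d)=2\bigl(\ell+T(\nabla\ell\cdot\nabla\ell)\bigr)
\]
defines a local map with values in $\mathcal H$. It serves as a coordinate for harmonic measure.

\begin{lem}\label{lem:theta}
Let $L,\tilde L$ be admissible operators with small data $d,\tilde d$. Then $\omega^\infty_L$ and $\omega^\infty_{\tilde L}$ are proportional if and only if $\Theta(d)=\Theta(\tilde d)$. Moreover, $D\Theta(0)d=\Proj\av$ for all $d\in\mathcal D$, and
\begin{equation}\label{eq:repro}
\Proj(-t\nabla\Phi)=\Phi,\qquad\Phi\in\mathcal H.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:h}, the measures are proportional exactly when $\ell=\tilde\ell$ in $\mathcal X$. If $\Theta(d)=\Theta(\tilde d)$, then $\|\ell-\tilde\ell\|\le C(\|\ell\|+\|\tilde\ell\|)\|\ell-\tilde\ell\|$, which forces $\ell=\tilde\ell$.

Let a dot denote the derivative at $0$ in the direction $d$. Then $\dot J=\nabla(s\dot f)+\av$ is divergence-free, and
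\[
\nabla\dot\Theta(X)=2\nabla\dot\ell(X)=-2\int\dot J\cdot\nabla_Y\nabla_X\Pi\,dY.
\]
We may replace $\nabla_X\Pi$ by $\nabla_XP$, which has the same boundary values. Indeed, both are $O(|Y|^{-n})$ at infinity, and $\dot f$ grows at most logarithmically. Since $\nabla_XP$ is harmonic in $Y$ and $s\dot f$ vanishes on the boundary, the term $\nabla(s\dot f)$ contributes nothing. What remains is \eqref{eq:proj}.

For \eqref{eq:repro}, fix $X$ and let $u(Y)=\partial_{X_i}P(X,Y)$. As $\Phi$ has logarithmic growth, the Poisson formula gives
\[
b(s):=\int\Phi(y,s)u(y,s)\,dy=\partial_i\Phi(x,t+2s).
\]
Since $2\nabla\Phi\cdot\nabla u=\Delta(\Phi u)$, we conclude that
\[
\partial_i\Proj(-t\nabla\Phi)(X)=2\int s\nabla\Phi\cdot\nabla u\,dY=\int_0^\infty s\,b''(s)\,ds=b(0)=\partial_i\Phi(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
The map $\Xi(\Phi)=\Theta(0,-\nabla\Phi)$ is local on a ball of $\mathcal H$, and $D\Xi(0)=I$ by Lemma~\ref{lem:theta}. The operators $D\Xi(\Phi)$ are uniformly bounded in all the weighted norms. By the Schwarz lemma, $D\Xi(\Phi)-I$ has norm at most $C\|\Phi\|$ in each of them. So on a smaller ball
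\[
\|\Xi(\Phi)-\Xi(\tilde\Phi)\|_w\ge\tfrac12\|\Phi-\tilde\Phi\|_w,
\]
and the analytic inverse $\Xi^{-1}$ is local. Define $\Phi(d)=\Xi^{-1}(\Theta(d))$. This map is local, and it is real for real $d$ because each step commutes with complex conjugation. Part (i) follows from Lemma~\ref{lem:theta}, and part (ii) is the Taylor expansion of $\Phi(d)$ at $0$.

We prove (iii). Locality bounds $D\Phi$ in the weighted norms. By Cauchy's estimates, for $\|d\|<\epsilon_0$ and $0\le\tau\le1$,
\begin{equation}\label{eq:cauchy}
\bigl\|D^{m+1}\Phi(\tau d)[a_0,\dots,a_m]\bigr\|_w\le C_m\|a_0\|_w\|a_1\|\cdots\|a_m\|.
\end{equation}
By Taylor's formula, it suffices to estimate $D^{m+1}\Phi(\tau d)[d,\dots,d]$. Write $d=\sum_{j\ge0}d_j$, where $d_j$ is the restriction of $d$ to $\{2^{-j-1}<|d|\le2^{-j}\}$, and let $\beta_j=\one_{\{\alpha>2^{-j-1}\}}$. For almost every $Y$ with $d_j(Y)\ne0$, we have $\beta_j=1$ on $B(Y,s/4)$, and so $\K\beta_j(Y)\ge c$. Thus $\|d_j\|_w\le C2^{-j}$ for $w=\K(\beta_j+\eta)$ and any $\eta>0$. Letting $\eta\to0$ in \eqref{eq:cauchy}, we get
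\[
t\,\bigl|\nabla D^{m+1}\Phi(\tau d)[d_{j_0},\dots,d_{j_m}]\bigr|\le C_m2^{-j_0-\dots-j_m}\,\K\beta_{j_0}.
\]
By symmetry we may take $j_0$ to be the smallest index. The sum over all indices is then at most
\[
C_m\sum_j2^{-(m+1)j}\K\beta_j\le C_m\K(\alpha^{m+1}).\qedhere
\]
\end{proof}

\section{Criteria for absolute continuity}\label{sec:crit}

For a harmonic function $\Psi$, we write $\Psi\in BMO$ if $t|\nabla\Psi|^2dX$ is a Carleson measure. Such functions are the Poisson integrals of $BMO$ functions, and have finite nontangential limits almost everywhere.

\begin{thm}\label{thm:crit}
Let $\Div\B=0$ and $\|L\|<\epsilon_0$.
\begin{enumerate}
\item[(i)] $\omega_L\in A_\infty(\sigma)$ if and only if $\Phi_L\in BMO$.
\item[(ii)] At $\sigma$-almost every point, $d\omega_L/d\sigma>0$ if and only if $\Phi_L$ has a finite nontangential limit.
\item[(iii)] The singular part of $\omega_L$ is its restriction to the set where $\Phi_L\to+\infty$ nontangentially.
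\end{enumerate}
If $\alpha^{2m+2}dX/t$ is a Carleson measure, then $\Phi_L$ may be replaced by $\Phi_1+\dots+\Phi_m$ in \textup{(i)} and \textup{(ii)}.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:eff} and Lemma~\ref{lem:infty}, we may replace $\omega_L$ by $\omega_{\Phi_L}$. Then (i) is Theorem~\ref{thm:ainf}. Parts (ii) and (iii) follow from Theorem~\ref{thm:leb}, because a harmonic function converges nontangentially at almost every point where it is nontangentially bounded \cite[Chapter VII]{Ste70}. Under the last hypothesis, $\Phi_L-\Phi_1-\dots-\Phi_m\in BMO$ by Theorem~\ref{thm:eff}(iii) and Lemma~\ref{lem:weights}.
\end{proof}

In the linear test we can dispense with smallness.

\begin{cor}\label{cor:lin}
Let $L$ be admissible in $\R^n_+$, with $A=I$ or $\B=0$, and suppose that $\alpha^4dX/t$ is a Carleson measure. Then $\omega_L\in A_\infty(\sigma)$ if and only if $\Proj\av\in BMO$.
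\end{cor}

\begin{proof}
The hypothesis implies that $\|L\|<\infty$. Fix a small $\eta>0$, let $Z$ be the set of Lebesgue points of $d$ at which $|d|>\eta$, and let $\beta=\K\one_{\{\alpha>\eta\}}$. By Lemma~\ref{lem:weights}, $\beta^2dX/t$ is a Carleson measure. We construct an admissible $L'$ with $\|L'\|\le C\eta$ and $|d-d'|\le C\beta$, such that $\omega_{L'}\in A_\infty(\sigma)$ exactly when $\omega_L\in A_\infty(\sigma)$.

If $\B=0$, let $A'=I$ on $Z$ and $A'=A$ elsewhere. Then $\sup_{B(X,t/2)}|A-A'|^2dX/t$ is a Carleson measure, and such perturbations preserve $A_\infty(\sigma)$ by \cite{FKP91,CHMT20}.

If $A=I$, let $\chi=\min(1,10\dist_{\mathrm{hyp}}(\cdot,Z))$, where the distance is the hyperbolic one, and set
\[
\B'(x,t)=\chi\B(x,t)+e_n\int_t^\infty(\nabla\chi\cdot\B)(x,s)\,ds.
\]
Then $\Div\B'=0$. Since $\chi$ and $\nabla\chi$ vanish almost everywhere on $Z$, we have $t|\B'|\le C\eta$. If $\chi(Y)<1$, then $\alpha>\eta$ on $B(Y,cs)$, and this gives $t|\B-\B'|\le C\beta$. Lemmas~\ref{lem:suff} and~\ref{lem:transfer} show that $A_\infty(\sigma)$ passes from either operator to the other.

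In both cases $\alpha'\le\alpha+C\beta$, so Theorem~\ref{thm:crit} applies to $L'$ with $m=1$. Finally, $t|\nabla\Proj(\av-\av')|\le C\K\beta$, and so $\Proj(\av-\av')\in BMO$.
\end{proof}

\begin{rmk}
The exponent $4$ is sharp, even for small operators. Let $\epsilon_j=\epsilon(j+1)^{-1/4}$ and $0\le\chi\in C_c^\infty(1,2)$, with $\chi\not\equiv0$. On the layer $2^{-j}<t<2^{1-j}$, $j\ge0$, put
\[
\phi=\epsilon_j2^jt,\qquad\xi=\epsilon_j2^{-j}\chi(2^jt)\sin(2^jx_1),
\]
and let $\phi=\xi=0$ for $t\ge2$. Define
\[
J=e_n+\partial_t\xi\,e_1-\partial_1\xi\,e_n,\qquad\av=(1+\phi)J-e_n,\qquad A^T=I+\av\otimes e_n,
\]
and $\B=0$. The function $U=\int_0^t(1+\phi)^{-1}$ satisfies $A^T\nabla U=J$. By \eqref{eq:flux}, $\omega_L^\infty=\sigma$. Also, $\alpha^rdX/t$ is a Carleson measure for every $r>4$. On the other hand, for $u=\partial_{X_i}P(X,\cdot)$, integration by parts in each layer gives $\int\av\cdot\nabla u=\int\phi'\,\partial_1\xi\,u$. Hence
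\[
\Proj\av=-2\Bigl(\int\chi(s)e^{-s}ds\Bigr)\sum_{j\ge0}\epsilon_j^2e^{-2^jt}\cos(2^jx_1),
\]
which is not in $BMO$ because $\sum\epsilon_j^4=\infty$.
\end{rmk}

\section{Dimension drop in the upper half-space}\label{sec:dim}

For a dyadic cube $Q\subset\R^{n-1}$ with center $x_Q$ and side $r_Q$, put $X_Q=(x_Q,r_Q)$.

\begin{defn}
Let $\Psi$ be harmonic, with $t|\nabla\Psi|$ bounded. We say that $\Psi$ \emph{oscillates uniformly} if there is $c>0$ such that each ball $B(x,r)$, with $x\in\R^{n-1}$ and $r\le1$, contains a point $Y$ with $s\ge cr$ and $s|\nabla\Psi(Y)|\ge c$. We say that $\Psi$ has \emph{asymptotic variance} $\Sigma^2$ if
\[
\frac1{N\log2}\Var_{x\in Q}\Psi(x,2^{-N}r_Q)\longrightarrow\Sigma^2\qquad\text{as }N\to\infty,
\]
uniformly over dyadic cubes with $r_Q\le1$. The variance is taken for normalized Lebesgue measure on $Q$.
\end{defn}

\begin{thm}\label{thm:dim}
\textup{(i)} If $\Phi$ oscillates uniformly, then $\dimH\omega_\Phi<n-1$. In particular, $\dimH\omega_L<n-1$ if $L$ is as in Theorem~\ref{thm:eff} and $\Phi_L$ oscillates uniformly.

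\textup{(ii)} Let $\Div\B=0$ and $\|L\|<\infty$, and let $L_\tau$ have coefficients $I+\tau(A-I)$ and $\tau\B$. If $\Proj\av$ has asymptotic variance $\Sigma^2$, then
\[
\dimH\omega_{L_\tau}=n-1-\frac{\Sigma^2}8\,\tau^2+o(\tau^2),\qquad\tau\to0.
\]
\end{thm}

The proof uses entropy, as is customary since \cite{Car85} and \cite{Bou87}. Let $\mu$ be a doubling measure on $\R^{n-1}$, and fix $N$. For a cube $Q'$ that lies $N$ generations below $Q$, set
\[
\xi(Q')=\log\frac{\mu(Q')/|Q'|}{\mu(Q)/|Q|},\qquad H(Q)=\sum_{Q'}\frac{\mu(Q')}{\mu(Q)}\,\xi(Q').
\]

\begin{lem}\label{lem:entropy}
If $a\le H(Q)/(N\log2)\le b$ whenever $r_Q\le1$, then $n-1-b\le\dimH\mu\le n-1-a$.
\end{lem}

\begin{proof}
Let $Q_k(x)$ be the dyadic cube of side $2^{-kN}$ that contains $x$. By doubling, the functions $\xi(Q_{k+1}(x))-H(Q_k(x))$ are bounded martingale differences for $\mu$. By the law of large numbers,
\[
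\log\frac{\mu(Q_k(x))}{|Q_k(x)|}=\sum_{i<k}H(Q_i(x))+o(k)\qquad\text{for $\mu$-almost every }x.
\]
Billingsley's lemma gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
(i) We claim that for each $b$ there is $N$ such that every $Q$ with $r_Q\le1$ has a descendant $Q'$, at most $N$ generations below, with $\Phi(X_{Q'})\le\Phi(X_Q)-b$. Otherwise we rescale offending cubes to the unit cube and pass to a locally uniform limit. The limit is a harmonic function that oscillates uniformly and is bounded below on $(0,1)^n$. By Fatou's theorem it has a finite nontangential limit at some point of the base. Then $t$ times its gradient tends to zero in every cone at that point, which contradicts uniform oscillation.

Let $\mu=\omega_\Phi^\infty$. By \eqref{eq:key}, Lemma~\ref{lem:infty} and doubling,
\[
\frac{\mu(Q')}{|Q'|}\le Ce^{(\Phi(X_{Q'})-\Phi(X_Q))/2}\,\frac{\mu(Q)}{|Q|},\qquad Q'\subset Q.
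\]
Taking $b$ large, we find a cube exactly $N$ generations below $Q$ with $\xi\le-1$. So the probability vector $(\mu(Q')/\mu(Q))_{Q'}$ stays at a fixed distance from the uniform one, and its relative entropy satisfies $H(Q)\ge c_N>0$. Lemma~\ref{lem:entropy} applies.

(ii) Let $\mu=\omega_{L_\tau}^\infty$, and let $h=e^\ell$ be its Poisson integral. By Lemmas~\ref{lem:h} and~\ref{lem:theta}, $t|\nabla\ell|\le C|\tau|$, and $\ell=\frac\tau2\Proj\av+O(\tau^2)$ in $\mathcal X$.

The field $he_n-t\nabla h=h(e_n-t\nabla\ell)$ is divergence-free. Consider its flux through $Q\times(\eta,r_Q)$ as $\eta\to0$. The bottom gives $(1+O(\tau))\mu(Q)$, since a doubling measure does not charge $\partial Q$. The top gives $(1+O(\tau))|Q|h(X_Q)$. The sides give $O(\tau)|Q|h(X_Q)$, since $h\le Ch(X_Q)(r_Q/t)^{1/2}$ there. Therefore $\log(\mu(Q)/|Q|)=\ell(X_Q)+O(\tau)$, and for $x\in Q'$,
\[
\xi(Q')=\frac\tau2\bigl(\Proj\av(x,2^{-N}r_Q)-\Proj\av(X_Q)\bigr)+O(\tau)+O_N(\tau^2).
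\]
Here the constant in $O(\tau)$ is independent of $N$. The average of $e^\xi$ over the cubes $Q'$ is $1$, and the average of $\xi e^\xi$ is $H(Q)$. Taylor's formula then gives $H(Q)=\frac12\Var\xi+O_N(\tau^3)$. Consequently,
\[
\Bigl|\frac{H(Q)}{N\log2}-\frac{\Sigma^2}8\tau^2\Bigr|\le\eta_N\tau^2+C_N|\tau|^3,
\]
where $\eta_N\to0$ as $N\to\infty$. We apply Lemma~\ref{lem:entropy}, let $\tau\to0$, and then let $N\to\infty$.
\end{proof}

\begin{rmk}
Let $\Psi=\sum_{j\ge0}e^{-q^jt}\cos(q^jx_1)$, with $q\ge2$. For $x\in Q$, the value $\Psi(x,2^{-N}r_Q)-\Psi(X_Q)$ differs by $O(1)$ from the sum of $\cos(q^jx_1)$ over $1<q^jr_Q\le2^N$. The variance of this sum on $Q$ is $N\log2/(2\log q)+O(1)$. Thus $\Sigma^2=1/(2\log q)$, and since this is positive, $\Psi$ oscillates uniformly. By Theorem~\ref{thm:dim} and \eqref{eq:repro}, the drift of \cite{MP26} produces a dimension drop for every $q\ge2$ and $\epsilon\ne0$, and \eqref{eq:MPdim} holds.
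\end{rmk}

\section*{Disclosure of AI assistance}

The results and the text of this paper were produced by an AI system.

\end{document}
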